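\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Rigidity of noises generated by coalescing stochastic flows on $\mathbb{R}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip20pt

{\bf Abstract.} It is proved that the noise generated by a flow of coalescing diffusions remembers the diffusion. Every flow of one-dimensional diffusions driven by this noise is tied to the original flow by a deterministic map of the line that carries one drift into the other. An isomorphism between two such noises is determined by this map. As applications, the noises are classified for analytic coefficients, and noises without non-trivial automorphisms are obtained. Equations driven by the Arratia flow are shown to have no flow of strong solutions unless the Stratonovich drift vanishes.

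\section{Introduction}

We study which stochastic flows can be driven by the randomness contained in a given coalescing flow on $\R.$ Consider the equation
\begin{equation}\label{sde}
dX(t)=a(X(t))dt+b(X(t))dw(t)
\end{equation}
with Lipschitz coefficients and $b>0.$ Two flows are attached to it. In the first one all solutions use the same Wiener process. This flow lives on the Wiener space for every choice of $a$ and $b,$ so the driving system carries no information about the coefficients. In the second one solutions are independent until they meet, and merge afterwards. For $a=0,$ $b=1$ this is the Arratia flow $\{w_{s,x}(t)\}.$

Riabov \cite{R} proved that the second flow is generated by a random dynamical system (see \cite{RR} for related results on metric graphs). The driving system in \cite{R} is the space of realizations of the flow itself, with its own measure for each pair $(a,b).$ One may hope that the Arratia flow could serve for all coefficients, the other flows being solutions of
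\begin{equation}\label{sdeA}
dX(t)=a(X(t))dt+b(X(t))dw_{t,X(t)}(t).
\end{equation}
Making sense of \eqref{sdeA} is posed as an open problem in \cite[\S 4.1]{R}. We prove that coalescing flows behave in the opposite way. The driving system remembers the coefficients, and in the analytic case it determines them up to a change of the space variable.

The measure preserving dynamics alone cannot detect this, since all the systems in question are Bernoulli flows of infinite entropy and are therefore isomorphic \cite{Or}. One has to record which part of the randomness belongs to which interval of time. This is done by Tsirelson's notion of a noise \cite{T04}.

\begin{definition} A noise is a probability space $(\Omega,\F,\PP)$ with a group $\{\theta_u,u\in\R\}$ of measure preserving transformations and $\sigma$-fields $\{\F_{s,t}:s\leq t\},$ completed by null sets, that have two properties.

{\bf N1} (stationarity) $\theta_u^{-1}\F_{s,t}=\F_{s+u,t+u}.$

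{\bf N2} (factorization) For $r\leq s\leq t$ the $\sigma$-fields $\F_{r,s}$ and $\F_{s,t}$ are independent and generate $\F_{r,t}.$
\end{definition}

\begin{definition}\label{driven} A flow driven by the noise is a family of mappings $\varphi_{s,t}:\Omega\times\R\to\R,$ $s\leq t,$ with $\varphi_{s,s}(x)=x$ and the following properties.

{\bf DF1} (adaptedness) $\varphi_{s,t}$ is $\F_{s,t}\otimes\mathcal{B}(\R)$-measurable.

{\bf DF2} (flow property) For $r\leq s\leq t$ and $x\in\R,$ $\varphi_{s,t}(\varphi_{r,s}(x))=\varphi_{r,t}(x)$ a.s.

{\bf DF3} (covariance) For $s\leq t$ and $u,x\in\R,$ $\varphi_{s,t}(x)\circ\theta_u=\varphi_{s+u,t+u}(x)$ a.s.
\end{definition}

Flows that agree a.s. at each $(s,t,x)$ are identified. A trajectory is a process $t\to\varphi_{s,t}(x)$ with deterministic $(s,x).$

The diffeomorphism $\Lambda(x)=\int_0^xdy/b(y)$ of $\R$ transforms \eqref{sde} into
\begin{equation}\label{normal}
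dX(t)=\alpha(X(t))dt+dw(t),
\end{equation}
where $\alpha\circ\Lambda=a/b-b'/2.$ So we work with \eqref{normal} only. By a drift we mean a locally bounded Borel function $\alpha$ for which \eqref{normal} does not explode. The scale function
$$
m(x)=\int_0^x\exp\Big(-2\int_0^y\alpha(z)dz\Big)dy
$$
turns \eqref{normal} into a driftless equation with a locally Lipschitz coefficient. Hence solutions are strong and pathwise unique.

We say that a flow \emph{has drift} $\alpha$ if each trajectory is distributed as a solution of \eqref{normal}. Continuous versions of trajectories are always taken. Nothing is assumed here about the joint motion of several points. If, in addition, the $n$-point motions are those of independent solutions that merge on meeting, the flow is called an \emph{Arratia flow with drift} $\alpha.$ Such a flow $\psi$ generates the noise
$$
\F_{s,t}=\sigma(\{\psi_{p,q}(x):s\leq p\leq q\leq t,\ x\in\R\}),
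$$
which we denote by $\mathcal{N}(\alpha).$ Embeddings of $\mathcal{N}(\beta)$ into $\mathcal{N}(\alpha)$ correspond to Arratia flows with drift $\beta$ driven by $\mathcal{N}(\alpha)$ (see the appendix).

The noise $\mathcal{N}(0)$ is black: it carries no Wiener or Poisson process \cite{T04, Wat, LJR}. Tsirelson \cite{T98} asked how many non-isomorphic black noises there are and proposed a spectral invariant. Warren and Watanabe \cite{WW} used spectral sets to distinguish noises of Harris flows whose covariance functions have different singularities at zero. The noises $\mathcal{N}(\alpha)$ pose a different problem, as all these flows look alike at small scales. Particular ways of adding a drift to the Arratia flow have also been studied. Dorogovtsev and Vovchanskii \cite{DV} proved weak convergence of a splitting scheme, and showed that sums of increments of the Arratia flow at a point do not converge in probability. In \cite{SS, SSS} Arratia flows with different constant drifts are coupled with the help of additional randomness. These results do not exclude that some other construction produces one flow from the other. The next two theorems, which are our main results, apply to all constructions at once.

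Recall that $h:E\to\R$ has approximate derivative $\sigma$ at $x$ if for every $\eta>0$ the set $\{x'\in E:|h(x')-h(x)-\sigma(x'-x)|\leq\eta|x'-x|\}$ has Lebesgue density $1$ at $x.$ Lebesgue measure is denoted by $|\cdot|.$

\begin{theorem}\label{thm1} Let $\psi$ be an Arratia flow with drift $\alpha,$ and let $\varphi$ be any flow with drift $\beta$ driven by the noise of $\psi.$ Then there are a Borel set $E\subset\R$ of full measure and Borel functions $h:E\to\R,$ $\sigma:E\to\{-1,1\}$ with the following properties.

{\bf R1} At every $x\in E$ the function $h$ has approximate derivative $\sigma(x).$

{\bf R2} For all trajectories $X$ of $\varphi$ and $Y$ of $\psi$
$$
d\br{X,Y}_t=\sigma(X_t)1_{\{X_t\in E,\ Y_t=h(X_t)\}}dt.
$$

{\bf R3} $\beta(x)=\sigma(x)\alpha(h(x))$ for almost all $x.$
\end{theorem}

The function $h$ is defined canonically in section 3. We call it the spatial map of $\varphi.$

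\begin{theorem}\label{thm2} Assume in addition that $\varphi$ is an Arratia flow with drift $\beta.$
\begin{enumerate}
\item The spatial map is injective, and $|h(A)|=|A|$ for all Borel $A\subset E.$
\item If $h$ coincides a.e. with an isometry $j$ of $\R,$ then $\varphi_{s,t}=j^{-1}\circ\psi_{s,t}\circ j.$
\item If $\varphi$ and $\psi$ generate the same noise, then $h(E)$ has full measure. Moreover, $\varphi$ is the only Arratia flow with drift $\beta$ driven by this noise whose spatial map equals $h$ a.e.
\end{enumerate}
\end{theorem}

Thus every isomorphism between $\mathcal{N}(\alpha)$ and $\mathcal{N}(\beta)$ is determined by a measure preserving transformation of the line that matches the drifts. In section 5 we deduce the following.
\begin{itemize}
\item The Arratia flow drives a flow with one-point motion \eqref{sde} if and only if $a=bb'/2.$
\item For analytic drifts, $\mathcal{N}(\alpha)$ and $\mathcal{N}(\beta)$ are isomorphic if and only if an isometry of $\R$ takes one drift to the other. Otherwise neither noise embeds into the other.
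\item If $|\alpha|$ is injective, the identity is the only embedding of $\mathcal{N}(\alpha)$ into itself.
\item The noises $\mathcal{N}(\alpha)$ cannot be classified by a real-valued Borel invariant.
\end{itemize}

\begin{remark} The spatial map need not be an isometry. By \cite{EF} the Arratia flow is generated by its independent restrictions to the intervals of a finite partition of $\R.$ So an exchange of two intervals of equal length gives an automorphism of $\mathcal{N}(0).$ We do not determine exactly which maps $h$ occur for a general pair of drifts.
\end{remark}

\begin{remark} Property {\bf R3} is not a formal consequence of {\bf R2}. The left-right Brownian web \cite{SS} is a pair of Arratia flows with drifts $-1$ and $1$ for which {\bf R2} holds with $h(x)=x.$ This pair is driven by a larger noise.
\end{remark}

The paper is organized as follows. Section 2 contains three lemmas on semimartingales. The first two develop the method of Tsirelson \cite{T97} (see also \cite{BEKSY}) and its application to sticky Brownian motion by Warren \cite{Wa}. They show that in a Brownian filtration an It\^o process has no drift on its level sets. The third lemma lets us replace the graph of a merely measurable function by countably many $C^2$ curves. Its last step is borrowed from the theory of singular sets of convex functions \cite{Za}. In section 3 we construct the spatial map and prove theorem \ref{thm1}. Theorem \ref{thm2} is proved in section 4, where, in the spirit of \cite{LJR, EF}, a trajectory is compared with a partly resampled copy. Section 5 contains the applications.

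\section{It\^o processes on thin sets}

An It\^o process is a continuous semimartingale whose bracket and finite variation part are absolutely continuous. The density of the finite variation part is called its drift. We use two standard facts about a continuous semimartingale $Z$ with local times $L^z(Z),$ taken right-continuous in $z$ \cite[Ch. VI, \S 1]{RY}. Firstly, $d\br{Z}$ does not charge $\{t:Z_t\in A\}$ when $|A|=0.$ Secondly,
\begin{equation}\label{tanaka}
Z\geq0\ \Rightarrow\ 1_{\{Z=0\}}dZ=\tfrac12dL^0(Z)\geq0.
\end{equation}

\begin{lemma}\label{corner} Let $N,N'$ be It\^o processes such that for some constant $r<1$
\begin{equation}\label{corr}
\Big|\frac{d\br{N,N'}}{dt}\Big|\leq r\Big(\frac{d\br{N}}{dt}\,\frac{d\br{N'}}{dt}\Big)^{1/2}.
\end{equation}
Put $O=\{t:N_t=N'_t=0\}.$ If $\Psi$ is a continuous semimartingale and $|\Psi|\leq C\min(|N|,|N'|)$ for a constant $C,$ then $\int1_Od\Psi=0.$
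\end{lemma}

\begin{proof} By localization assume that $N,N',$ their brackets and the variations of their finite variation parts are bounded. Put $R=(N^2+N'^2)^{1/2}$ and $R_\delta=(\delta^2+R^2)^{1/2}.$ The first order terms in the It\^o formula for $R_\delta$ have bounded coefficients. Twice the second order term is at least
$$
R_\delta^{-3}\big(N'^2d\br{N}-2NN'd\br{N,N'}+N^2d\br{N'}\big)\geq(1-r)R_\delta^{-3}\big(N'^2d\br{N}+N^2d\br{N'}\big).
$$
Taking expectations and letting $\delta\to0$ we get
\begin{equation}\label{finite}
\int1_{\{R>0\}}R^{-3}\big(N'^2d\br{N}+N^2d\br{N'}\big)<\infty\quad\mbox{a.s.}
\end{equation}

Fix $\varepsilon>0.$ Choose a smooth function $q$ on the unit circle that vanishes near the coordinate axes and equals $1$ at distance more than $\varepsilon$ from them. Put $f(z)=|z|q(z/|z|)^2$ for $z\in\R^2\setminus\{0\},$ $f(0)=0,$ and $F=f(N,N').$ Then
$$
\min(|N|,|N'|)\leq F+\varepsilon R.
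$$
The function $f(z)+k|z|$ is convex for large $k,$ and a convex function of a continuous vector semimartingale is a semimartingale \cite{CP}. So $F$ and $R$ are semimartingales.

We have $|\nabla f(z)|^2\leq\mbox{const}\cdot f(z)/|z|,$ and on $\{F>0\}$ both $|N|$ and $|N'|$ are comparable with $R.$ Hence \eqref{finite} gives
$$
\int_0^\infty L^z(F)\frac{dz}{z}=\int1_{\{F>0\}}\frac{d\br{F}}{F}\leq\mbox{const}\int1_{\{F>0\}}\frac{d\br{N}+d\br{N'}}{R}<\infty.
$$
By right-continuity $L^0(F)=0,$ and so $1_OdF=0.$ Now apply \eqref{tanaka} to $R$ and to the processes $C(F+\varepsilon R)\pm\Psi,$ which are non-negative and vanish on $O.$ We see that $\int1_Od\Psi$ has variation at most $C\varepsilon\int1_OdR.$ It remains to let $\varepsilon\to0.$
\end{proof}

\begin{lemma}\label{level} Let $N$ be an It\^o process with drift $\gamma$ in the completed filtration of a sequence $B=(B^i)$ of independent Wiener processes. Then $\gamma_t=0$ for almost all $(t,\omega)$ such that $N_t=0.$
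\end{lemma}

\begin{proof} Write $dN=\gamma dt+\sum_iH^idB^i.$ Fix $T$ and assume, after stopping, that $\E\int_0^T(|\gamma|+\sum_i(H^i)^2)dt<\infty.$ Let $\hat B$ be an independent copy of $B,$ and put $B'=rB+\sqrt{1-r^2}\hat B$ with $0<r<1.$ Denote by $N',\gamma',H'$ the same functionals of $B'.$ In the joint filtration $d\br{N,N'}=r\sum_iH^iH'^idt,$ so \eqref{corr} holds.

Put $\Delta=N-N'.$ Lemma \ref{corner} applies to $\Psi=|N|+|N'|-|\Delta|.$ Using also \eqref{tanaka} for $|N|\pm N$ and for $|N'|,$ we obtain
$$
1_Od|\Delta|=1_Od|N|+1_Od|N'|\geq1_O|\gamma|dt.
$$
On the other hand,
$$
|\Delta_T|=\int_0^T1_{\{\Delta\ne0\}}\mbox{sign}(\Delta)d\Delta+\int_0^T1_{\{\Delta=0\}}d|\Delta|,
$$
and by \eqref{tanaka} the last integral is at least $\int_0^T1_Od|\Delta|.$ Therefore
$$
\E\int_0^T1_{\{N=0\}}1_{\{N'=0\}}|\gamma|dt\leq\E|N_T-N'_T|+\E\int_0^T|\gamma-\gamma'|dt.
$$
For every integrable functional $\xi$ one has $\xi(B')\to\xi(B)$ in $L^1$ as $r\to1.$ Indeed, this is clear for bounded continuous functions of finitely many values of $B,$ and these are dense. Apply this to $N_T,$ $\gamma_t$ and $1_{\{N_t=0\}},$ and use dominated convergence in $t.$ In the limit $\E\int_0^T1_{\{N=0\}}|\gamma|dt=0.$
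\end{proof}

The next lemma holds in any filtration.

\begin{lemma}\label{rect} Let $U,V$ be It\^o processes with deterministic initial values and $\br{U,V}=0.$ Let $\Gamma\subset\R^2$ be a Borel set whose sections $\{v:(u,v)\in\Gamma\}$ are at most countable. Then there is a sequence of functions $f_k\in C^2(\R)$ such that a.s., for $d\br{U}$-almost all $t,$
$$
(U_t,V_t)\in\Gamma\ \Rightarrow\ V_t=f_k(U_t)\mbox{ for some }k.
$$
\end{lemma}

\begin{proof} Denote the drifts by $\gamma^U,\gamma^V.$ It is enough to work up to a bounded stopping time $\tau,$ before which $|U|,$ $|V|,$ $\br{U},$ $\br{V}$ and $\int(|\gamma^U|+|\gamma^V|)dt$ do not exceed a constant $M.$ Introduce the finite measures
$$
\mu(A)=\E\int_0^\tau1_A(U,V)d\br{U},\qquad\nu(A)=\E\int_0^\tau1_A(U,V)\gamma^Udt
$$
on $\R^2$ (the second one is signed), and
$$
\kappa(A)=(2M+2)\PP(U_\tau\in A)+\E\int_0^\tau1_A(U)|\gamma^V|dt
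$$
on $\R.$ The first marginal of $\mu$ is absolutely continuous. So $\mu(du,dz)=du\,\mu_u(dz)$ with finite measures $\mu_u$ on $[-M,M].$

Let $v\in J=[-M-1,M+1]$ and let $\chi\geq0$ be smooth with compact support. Apply the It\^o formula to $\chi(U)g(V),$ where $g(z)=(\delta^2+(z-v)^2)^{1/2}.$ There is no mixed term, and the term with $g''$ is non-negative. Taking expectations and letting $\delta\to0$ we get
\begin{equation}\label{ineq}
\frac12\int\chi''(u)|z-v|\mu(du,dz)+\int\chi'(u)|z-v|\nu(du,dz)\leq\int\chi\,d\kappa.
\end{equation}
Define
$$
\begin{aligned}
H(u,v)=\ &\frac12\int|z-v|\mu_u(dz)+\int|z-v|\big(|\nu|-1_{\{u'\leq u\}}\nu\big)(du',dz)\\
&-\int(u-u')^+\kappa(du').
\end{aligned}
$$
The measure in the second integral is non-negative. Hence $H(u,\cdot)$ is convex, and its derivative jumps at every atom of $\mu_u.$ Inequality \eqref{ineq} says that $\int\chi''(u)H(u,v)du\leq0.$ Hence $H(\cdot,v)$ coincides a.e. with a concave function $\hat H(\cdot,v)$ on $\R.$ For rational $p$ put
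$$
G_p(u)=\inf_{v\in J\cap\mathbb{Q}}\big(\hat H(u,v)-pv\big).
$$
Outside one null set of $u$ we have $G_p(u)=\min_{v\in J}(H(u,v)-pv)$ for all $p.$ The function $G_p$ is concave and finite a.e., so it is finite everywhere.

Take $u$ outside this null set and an atom $v$ of $\mu_u.$ The subdifferential of $H(u,\cdot)$ at $v$ contains two rationals $p<q.$ Both corresponding minima are attained at $v,$ and thus
\begin{equation}\label{dc}
v=\frac{G_p(u)-G_q(u)}{q-p}.
\end{equation}
Since the sections of $\Gamma$ are countable, $v$ is an atom of $\mu_u$ for $\mu$-almost all $(u,v)\in\Gamma.$ So, up to a $\mu$-null set, $\Gamma$ is covered by the countably many graphs \eqref{dc}.

Finally, a concave function coincides with a $C^2$ function outside a set of arbitrarily small measure \cite{Al}. (On the line this follows from a.e. second differentiability and the theorems of Egorov and Whitney.) As the first marginal of $\mu$ is absolutely continuous, the lemma follows.
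\end{proof}

\section{The spatial map}

In this section $\psi$ and $\varphi$ are as in theorem \ref{thm1}, and $\{\F_{s,t}\}$ is the noise of $\psi.$ By stationarity it is enough to consider trajectories that start at non-negative times. The martingale part of a trajectory $X$ is denoted by $w(X);$ it is set to zero before the starting time.

Let $(\G_t)$ be a filtration such that
\begin{equation}\label{adm}
\F_{0,t}\subset\G_t,\quad\F_{t,u}\mbox{ is independent of }\G_t,\quad0\leq t\leq u.
\end{equation}
Properties {\bf DF1--DF3} and the Fubini theorem give the following Markov property. Given $\G_t,$ finitely many trajectories of flows driven by the noise evolve after time $t$ as the trajectories started at time $0$ from their current positions. In particular, $w(X)$ is a $(\G_t)$-Wiener process after the starting time. Also, two trajectories of $\psi$ satisfy $d\br{Y,Y'}=1_{\{Y=Y'\}}dt.$

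We first embed the noise into a Brownian filtration, using the usual skeleton of the flow. Enumerate the rational points $(s_i,y_i)$ with $s_i\geq0,$ and put $Y^i_t=\psi_{s_i,t}(y_i).$ Call $Y^i$ active at time $t$ if $s_i<t$ and $Y^i_t\ne Y^j_t$ for all $j<i$ with $s_j<t.$ Let $I_i(t)$ be the indicator of this event.

\begin{lemma}\label{brown} On an extension of the probability space there is a sequence $B=(B^i)$ of independent Wiener processes with the following properties.

{\bf BF1} The completed filtration $(\G_t)$ of $B$ satisfies \eqref{adm}.

{\bf BF2} The processes $Y^1,\ldots,Y^n$ are adapted to the filtration of $B^1,\ldots,B^n.$

{\bf BF3} For every trajectory $X$ of $\varphi$
$$
w(X)=\sum_i\int I_i\frac{d\br{X,Y^i}}{dt}dB^i.
$$
\end{lemma}

\begin{proof} Take independent Wiener processes $\tilde B^i$ that are independent of the noise. The filtration $\mathcal{H}_t=\F_{0,t}\vee\sigma(\tilde B^i_s:s\leq t,i\geq1)$ satisfies \eqref{adm}. Put
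$$
B^i=\int I_i\,dw(Y^i)+\int(1-I_i)d\tilde B^i.
$$
Active trajectories occupy distinct points, so $\br{B^i,B^j}_t=\delta_{ij}t.$ By L\'evy's theorem the $B^i$ are independent Wiener processes. Until $Y^i$ meets one of $Y^1,\ldots,Y^{i-1},$ it is the strong solution of \eqref{normal} driven by $B^i.$ Afterwards it follows the trajectory it has met. Induction gives {\bf BF2}.

Two independent solutions of \eqref{normal} with close starting points meet soon with high probability, locally uniformly in the starting points. So every $\psi_{s,u}(x)$ with $0\leq s<u\leq t$ is a limit in probability of variables $Y^i_u.$ Hence $\F_{0,t}\subset\G_t\subset\mathcal{H}_t,$ which proves {\bf BF1}.

By the It\^o representation theorem $w(X)=\sum_i\int H^idB^i$ with $H^idt=d\br{X,B^i}.$ Since $X$ is independent of $\tilde B^i,$ this bracket equals $I_id\br{X,Y^i}.$
\end{proof}

From now on $(\G_t)$ is this Brownian filtration. Write $X^x=\varphi_{0,\cdot}(x),$ $Y^y=\psi_{0,\cdot}(y)$ and
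$$
k_\varepsilon(x,y)=\varepsilon^{-1}\E\br{X^x,Y^y}_\varepsilon=\varepsilon^{-1}\E\,w_\varepsilon(X^x)w_\varepsilon(Y^y).
$$
This function is Borel in $(x,y)$ by {\bf DF1}, and continuous in $\varepsilon>0.$ Put $\rho(x,y)=\lim_{\varepsilon\to0}k_\varepsilon(x,y)$ if the limit exists, and $\rho(x,y)=0$ otherwise.

\begin{lemma}\label{rho} For every $x$ one has $\sum_y\rho(x,y)^2\leq1.$ For all trajectories $X$ of $\varphi$ and $Y$ of $\psi,$ and for almost all $(t,\omega),$
$$
\frac{d\br{X,Y}_t}{dt}=\rho(X_t,Y_t)\in\{-1,0,1\}.
$$
\end{lemma}

\begin{proof} For finitely many distinct points $y$ the Gram matrix of the variables $\varepsilon^{-1/2}w_\varepsilon(Y^y)$ tends to the identity as $\varepsilon\to0.$ The variable $\varepsilon^{-1/2}w_\varepsilon(X^x)$ has norm $1.$ So the first claim is the limit of Bessel's inequality.

Let $r_t\in[-1,1]$ be a predictable density of $\br{X,Y}.$ By the Markov property
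$$
k_\varepsilon(X_t,Y_t)=\E\Big(\varepsilon^{-1}\int_t^{t+\varepsilon}r_sds\,\Big|\,\G_t\Big).
$$
For almost all $t$ the right-hand side tends a.s. to $r_t,$ by the Lebesgue differentiation theorem and conditional dominated convergence. So $r_t=\rho(X_t,Y_t).$

We now use Krylov's estimate \cite[Ch. 2]{Kr}: for an It\^o process $Z$ in $\R^2$ with bounded drift and bounded diffusion matrix $A_t,$
$$
\E\int_0^T(\det A_t)^{1/3}f(t,Z_t)dt\leq\mbox{const}\cdot\|f\|_{L^3([0,T]\times\R^2)}
$$
for all Borel $f\geq0.$ The set $\{\rho\ne0\}$ has countable sections, so its area is zero. Apply the estimate to its indicator and to the suitably stopped process $(X,Y).$ It follows that $1-r_t^2=0$ for almost all $(t,\omega)$ with $r_t\ne0.$
\end{proof}

Put $\Gamma_\pm=\{\rho=\pm1\}.$ By lemma \ref{rho} the set $\Gamma_+\cup\Gamma_-$ is the graph of a function $h:E\to\R.$ This is the spatial map. Put $\sigma(x)=\rho(x,h(x))$ and $E_\pm=\{\sigma=\pm1\}.$ All these objects are Borel by the Lusin--Souslin theorem, and {\bf R2} holds.

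Property {\bf BF3} now reads
\begin{equation}\label{repr}
w(X)=\sum_i\int I_i\,\sigma(X)1_{\{X\in E,\ Y^i=h(X)\}}dB^i.
\end{equation}
Compare the brackets of both sides. For almost all $t$ we get $X_t\in E,$ and exactly one active trajectory is at the point $h(X_t).$ By the Girsanov theorem the law of $X_t$ is equivalent to Lebesgue measure, so $E$ has full measure. Further, let $\tilde X$ be a trajectory of another such flow, with spatial map $\tilde h$ and sign $\tilde\sigma.$ Then \eqref{repr} gives
\begin{equation}\label{two}
d\br{X,\tilde X}=\sigma(X)\tilde\sigma(\tilde X)1_{\{h(X)=\tilde h(\tilde X)\}}dt.
\end{equation}

It remains to prove {\bf R1} and {\bf R3}. The reflected flow $-\psi_{s,t}(-y)$ is an Arratia flow with drift $-\alpha(-y)$ and has the same noise. Passing to it replaces $(h,\sigma)$ by $(-h,-\sigma).$ So it is enough to work on $E_+.$ Put $c(x)=x-h(x).$

\begin{lemma}\label{diff} Every $x\in E_+$ is a density point of $E_+,$ and $h$ has approximate derivative $1$ at $x.$ The set $E_+$ is a countable union of Borel sets on each of which $|c(x)-c(x')|\leq\frac12|x-x'|.$
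\end{lemma}

\begin{proof} Let $X=X^x$ and $Y=Y^{h(x)}.$ Let $\tau$ be uniformly distributed on $[0,r^2]$ and independent of them. By lemma \ref{rho}
\begin{equation}\label{stay}
\PP\big((X_\tau,Y_\tau)\in\Gamma_+\big)\geq k_{r^2}(x,h(x))\to1,\quad r\to0.
\end{equation}
Also,
$$
\E(w_\tau(X)-w_\tau(Y))^2\leq2r^2\big(1-k_{r^2}(x,h(x))\big)=o(r^2).
$$
The drifts are locally bounded, so $r^{-1}(X_\tau-Y_\tau-c(x))\to0$ in probability. Therefore, for every $\eta>0,$ the point $X_\tau$ belongs to
$$
A(x,r,\eta)=\{x'\in E_+:|c(x')-c(x)|\leq\eta r\}
$$
with probability tending to $1.$

By the Girsanov theorem the law of $(X_\tau-x)/r$ converges in total variation to the law of a Wiener process at an independent uniform time in $[0,1].$ The limit has a density bounded away from zero on $[-1,1].$ Hence
\begin{equation}\label{dens}
\big|[x-r,x+r]\setminus A(x,r,\eta)\big|=o(r)\quad\mbox{for every }\eta>0.
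\end{equation}
This proves the first statement.

Let $E_n$ be the Borel set of $x\in E_+$ for which the left-hand side of \eqref{dens}, with $\eta=1/4,$ is less than $r/2$ for all rational $r<1/n.$ These sets cover $E_+.$ Take $x,x'\in E_n$ and a rational $r$ with $|x-x'|<r<1/n.$ The intervals of radius $r$ around $x$ and $x'$ overlap in a set of length more than $r.$ So $A(x,r,1/4)$ and $A(x',r,1/4)$ have a common point, and $|c(x)-c(x')|\leq r/2.$ Let $r\downarrow|x-x'|,$ and cut $E_n$ into pieces of diameter less than $1/n.$
\end{proof}

\begin{lemma}\label{drift} For almost all $x\in E_+$ one has $\beta(x)=\alpha(h(x)).$
\end{lemma}

\begin{proof} Take trajectories $X$ of $\varphi$ and $Y$ of $\psi$ that start at time $0.$ Put $U=X+Y$ and $V=X-Y,$ so that $\br{U,V}=0.$ On the set $T_+=\{t:(X_t,Y_t)\in\Gamma_+\}$ we have $d\br{U}=4dt.$

The function $x+h(x)=2x-c(x)$ is injective on each of the pieces from lemma \ref{diff}. So $\Gamma_+$ meets every line $x+y=u$ in an at most countable set, and lemma \ref{rect} applies. For almost all $t\in T_+$ we get $V_t=f(U_t),$ where $f$ is one of countably many $C^2$ functions.

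Fix such $f$ and put $N=V-f(U).$ The measure $d\br{N}=d\br{V}+f'(U)^2d\br{U}$ does not charge $\{N=0\}.$ Hence $f'(U)=0$ a.e. on $T_+\cap\{N=0\}.$ The set $\{f'=0,f''\ne0\}$ is countable, so $f''(U)=0$ a.e. on $T_+\cap\{N=0\}$ as well. By the It\^o formula the drift of $N$ equals $\beta(X)-\alpha(Y)$ a.e. on this set. By lemma \ref{level} this drift vanishes there. Thus a.s.
\begin{equation}\label{along}
\beta(X_t)=\alpha(h(X_t))\quad\mbox{for almost all }t\in T_+.
\end{equation}

Suppose that $A=\{x\in E_+:\beta(x)\ne\alpha(h(x))\}$ has positive measure. Start $(X,Y)$ from $(x,h(x)),$ where $x\in A$ is a density point of $A.$ With $\tau$ as in the previous proof, convergence in total variation gives $\PP(X_\tau\in A)\to1.$ Together with \eqref{stay} this contradicts \eqref{along}.
\end{proof}

Theorem \ref{thm1} is proved.

\section{Uniqueness}

Property {\bf R2} describes the two flows only at almost all times. Even when $h(x)=x,$ it leaves open the possibility that trajectories of $\varphi$ branch off those of $\psi$ on a null set of times and positions. The next lemma excludes this.

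\begin{lemma}\label{uniq} Let $\psi$ and $\varphi$ be Arratia flows with the same drift $\alpha,$ and let $\varphi$ be driven by the noise of $\psi.$ Assume that $d\br{X,Y}=1_{\{X=Y\}}dt$ for all trajectories $X$ of $\varphi$ and $Y$ of $\psi.$ Then $\varphi=\psi.$
\end{lemma}

We prepare the proof under the assumptions of the lemma. Fix $T>0,$ put $g=\arctan m,$ and define for $t\in[0,T]$
$$
W(t,x,y)=\E\big|g(\varphi_{t,T}(x))-g(\psi_{t,T}(y))\big|,\qquad K(t,x)=W(t,x,x).
$$
The aim is to show that $K(0,x)=0.$ By the Markov property, $W(t,X_t,Y_t)$ is a martingale for all trajectories $X$ of $\varphi$ and $Y$ of $\psi.$

Below, a solution means a solution of \eqref{normal} driven by a Wiener process of the filtration under consideration. Suppose that the covariation of two solutions is constant on a stochastic interval. Replace their Wiener processes after this interval by new independent ones. This shows that on the interval the pair moves as a pair of independent solutions. We use this observation several times.

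\begin{lemma}\label{W} The function $W$ is bounded and continuous, and has the following properties.

{\bf W1} $|W(t,x,y)-W(t,x',y')|\leq|m(x)-m(x')|+|m(y)-m(y')|.$

{\bf W2} $W(t,x,y)=W(t,y,x).$

{\bf W3} For every solution $Z$ there is a continuous increasing process $A(Z),$ adapted to $Z,$ such that $K(t,Z_t)+A_t(Z)$ is a martingale.

{\bf W4} Let $Z,Z'$ be solutions with $d\br{Z,Z'}=0$ on $\{Z\ne Z'\}.$ Then $W(t,Z_t,Z'_t)$ is a semimartingale. Its finite variation part increases on every stochastic interval on which $\br{Z,Z'}$ is constant.
\end{lemma}

\begin{proof} Both flows preserve order. So for $x\leq x'$ the process $m(\varphi_{t,\cdot}(x'))-m(\varphi_{t,\cdot}(x))$ is a non-negative local martingale, and the same holds for $\psi.$ This gives {\bf W1}. Continuity in $t$ follows from stationarity and continuity of trajectories.

Stopping the martingale $W(\cdot,X,Y)$ when $X$ and $Y$ meet, we get
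\begin{equation}\label{harm}
W(t,x,y)=\E\,W(\tau,Z_\tau,Z'_\tau).
\end{equation}
Here $Z,Z'$ are independent solutions started from $x,y$ at time $t,$ and $\tau$ is the minimum of $T$ and their meeting time. Either $Z_\tau=Z'_\tau$ or $\tau=T,$ and in both cases the integrand is symmetric. This gives {\bf W2}.

If $p\leq p'$ and $q\leq q',$ then $|p-q'|+|p'-q|\geq|p-q|+|p'-q'|.$ Together with order preservation and {\bf W2} this shows that
$$
D(t,x,y):=W(t,x,y)-\tfrac12K(t,x)-\tfrac12K(t,y)\geq0.
$$
Let $X$ and $Y$ both start from $x$ at time $s\leq t.$ They have the same law, so
$$
K(s,x)=\E W(t,X_t,Y_t)\geq\E K(t,Y_t).
$$
Hence $K(t,Z_t)$ is a bounded continuous supermartingale for every solution $Z.$ Its Doob--Meyer decomposition in the filtration of $Z$ remains valid in the larger filtration, in which $Z$ is Markov. This is {\bf W3}.

Let $Z,Z'$ be as in {\bf W4}. By \eqref{harm} and the strong Markov property of independent solutions, $W(t,Z_t,Z'_t)$ is a martingale between any stopping time and the next meeting time. By {\bf W3} the process $D_t=D(t,Z_t,Z'_t)$ is a submartingale on such intervals. It vanishes at meeting times. Consider successive intervals that begin when $D\geq\varepsilon$ and end at the next meeting time. There are finitely many of them, and $(D-\varepsilon)^+=0$ between them. So $(D-\varepsilon)^+$ is a submartingale on $[0,T].$ Letting $\varepsilon\to0,$ we see that so is $D.$

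Denote the compensator of $D$ by $A^D.$ Then $W(t,Z_t,Z'_t)$ is a semimartingale. Its finite variation part $C$ is carried by $\{Z=Z'\},$ and so
$$
dC=1_{\{Z=Z'\}}\big(dA^D-\tfrac12dA(Z)-\tfrac12dA(Z')\big).
$$
If $Z$ and $Z'$ are independent, then by the Fubini theorem $dA(Z)$ and $dA(Z')$ do not charge $\{Z=Z'\}.$ Thus $W(t,Z_t,Z'_t)$ is a submartingale for independent solutions with any initial data. This gives the last claim of {\bf W4}.
\end{proof}

\begin{proof}[Proof of lemma \ref{uniq}] Fix $x$ and $n.$ The trajectory $X=\varphi_{0,\cdot}(x)$ is a functional of the sequence $B$ from lemma \ref{brown}. Let $B'$ be obtained from $B$ by replacing all $B^i,$ $i>n,$ with new independent Wiener processes. Let $X'$ be the same functional of $B'.$ We work in the joint filtration of $B$ and $B',$ in which martingales of either sequence remain martingales.

By {\bf BF2} the trajectories $Y^1,\ldots,Y^n$ are not changed by the replacement. So for $i\leq n$ both $W(t,X_t,Y^i_t)$ and $W(t,X'_t,Y^i_t)$ are martingales. Introduce the closed random sets
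$$
O_i=\{t\in[s_i,T]:X_t=X'_t=Y^i_t\},\qquad O=O_1\cup\ldots\cup O_n.
$$
By {\bf BF3} we have $d\br{X,X'}=1_Odt.$ So {\bf W4} applies to $X,X'.$ Let $C$ be the finite variation part of $W(t,X_t,X'_t).$ It increases between each rational time and the next visit to $O.$ Hence $dC\geq0$ outside $O.$

We claim that $dC\geq0$ on each $O_i$ as well. Put $Y=Y^i,$ $N=X-Y$ and $N'=X'-Y.$ Outside the set $O\setminus O_i$ we have
$$
d\br{N}=2\cdot1_{\{N\ne0\}}dt,\quad d\br{N'}=2\cdot1_{\{N'\ne0\}}dt,\quad d\br{N,N'}=1_{\{N\ne0,N'\ne0\}}dt.
$$
For rational $q\geq s_i$ let $S_q=T\wedge\inf\{t\geq q:t\in O\setminus O_i\}.$ Then \eqref{corr} holds on $[q,S_q]$ with $r=1/2.$

These intervals cover all of $O_i$ except for finitely many points. Indeed, let $t\in O_i$ differ from the starting times of $Y^1,\ldots,Y^n$ and from their first meeting times with $Y.$ Near $t$ each of these trajectories either has not started, or coincides with $Y,$ or stays away from $X.$ So a neighbourhood of $t$ is disjoint from $O\setminus O_i.$

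Consider the semimartingale
$$
\Psi_t=W(t,X_t,X'_t)-W(t,X_t,Y_t)-W(t,Y_t,X'_t)+W(t,Y_t,Y_t).
$$
Pairing the terms in two ways and using {\bf W1}, we get
$$
|\Psi|\leq2\min\big(|m(X)-m(Y)|,|m(X')-m(Y)|\big).
$$
As $m$ is locally Lipschitz, lemma \ref{corner} applies on $[q,S_q]$ after localization. It gives $1_{O_i}d\Psi=0$ there. By {\bf W2} the two middle terms of $\Psi$ are martingales. So by {\bf W3} the finite variation part of $\Psi$ is $C-A(Y).$ Since $C$ and $A(Y)$ are continuous, we conclude that
$$
1_{O_i}dC=1_{O_i}dA(Y)\geq0.
$$

Thus $W(t,X_t,X'_t)$ is a bounded submartingale, and
$$
K(0,x)\leq\E|g(X_T)-g(X'_T)|\leq2\,\E\big|g(X_T)-\E(g(X_T)|B^1,\ldots,B^n)\big|.
$$
The right-hand side tends to $0$ as $n\to\infty,$ because $X_T$ is a functional of $B.$ Hence $\varphi_{0,T}(x)=\psi_{0,T}(x)$ a.s., and {\bf DF3} finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}] Trajectories of $\varphi$ are now independent before meeting. So the proof of lemma \ref{rho} also gives $\sum_x\rho(x,y)^2\leq1,$ and $h$ is injective. By lemma \ref{diff} the set $E$ splits into countably many Borel sets on which $h$ is Lipschitz, with derivative $\pm1$ a.e. The area formula gives $|h(A)|=|A|.$ This proves statement 1.

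Let $h=j$ a.e. By {\bf R1} we have $\sigma=j'$ a.e. Trajectories spend no time in null sets. So by {\bf R2} and {\bf R3} the flow $j\circ\varphi_{s,t}\circ j^{-1}$ satisfies the assumptions of lemma \ref{uniq}. This proves statement 2.

Let $\varphi$ and $\psi$ generate the same noise. Exchanging their roles transposes $\rho,$ so $h(E)$ has full measure. Let $\tilde\varphi$ be another Arratia flow with drift $\beta$ driven by this noise, with $\tilde h=h$ a.e. Then $\tilde\sigma=\sigma$ a.e. By \eqref{two} and injectivity, $d\br{X,\tilde X}=1_{\{X=\tilde X\}}dt.$ The flow $\tilde\varphi$ is driven by the noise of $\varphi,$ so lemma \ref{uniq} gives $\tilde\varphi=\varphi.$
\end{proof}

\section{Examples}

In this section all drifts come from equations \eqref{sde} with Lipschitz coefficients and $b>0.$ The corresponding coalescing flows exist by \cite[\S 4.1]{R}.

\subsection{Equations driven by the Arratia flow}

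\begin{corollary}\label{corA} The noise of the Arratia flow drives a flow whose trajectories are distributed as solutions of \eqref{sde} if and only if $a=bb'/2$ a.e.
\end{corollary}

\begin{proof} Conjugating such a flow by $\Lambda,$ we get a flow with drift $\beta,$ where $\beta\circ\Lambda=a/b-b'/2.$ Property {\bf R3} with $\alpha=0$ gives $\beta=0$ a.e. Conversely, if $a=bb'/2$ and $\psi$ is the Arratia flow, then $\Lambda^{-1}\circ\psi_{s,t}\circ\Lambda$ is the required flow.
\end{proof}

Any theory of strong solutions of \eqref{sdeA} should produce a flow that satisfies {\bf DF1--DF3} and has one-point motion \eqref{sde}. By corollary \ref{corA} this is impossible, whatever meaning is given to the stochastic integral, unless \eqref{sde} describes a Wiener process in another coordinate.

\begin{example} No noise $\mathcal{N}(\alpha)$ drives a Harris flow with a continuous non-constant covariance function, because the density in \eqref{two} takes only the values $0$ and $\pm1.$ Nor does it drive a flow $x+w(t)-w(s)$ with a Wiener process $w,$ whose spatial map would be constant. For $\alpha=0$ the latter is part of the known blackness of the noise.
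\end{example}

\subsection{Classification and automorphisms}

\begin{corollary}\label{corB} For real analytic drifts $\alpha$ and $\beta$ the following statements are equivalent.
\begin{enumerate}
\item The noise $\mathcal{N}(\alpha)$ drives some flow with drift $\beta.$
\item The noises $\mathcal{N}(\alpha)$ and $\mathcal{N}(\beta)$ are isomorphic.
\item $\beta(x)=\sigma\alpha(\sigma x+c)$ for all $x,$ with some constants $\sigma\in\{-1,1\}$ and $c\in\R.$
\end{enumerate}
\end{corollary}

\begin{proof} Conjugation by the isometry $x\to\sigma x+c$ shows that 3 implies 2. Clearly 2 implies 1. Assume 1, and choose a sign $\sigma$ with $|E_\sigma|>0.$ Let $A$ be the set of points of $E_\sigma$ where the equality in {\bf R3} holds. By lemma \ref{diff} every point of $A$ is a density point of $A.$ So we can take approximate derivatives of this equality repeatedly, and get
$$
\beta^{(k)}(x)=\sigma^{k+1}\alpha^{(k)}(h(x)),\quad x\in A,\ k\geq0.
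$$
Fix one $x\in A.$ By analyticity $\beta(x+u)=\sigma\alpha(h(x)+\sigma u)$ for all $u.$
\end{proof}

\begin{example} Flows of coalescing Ornstein--Uhlenbeck processes correspond to $\alpha(x)=-\lambda x.$ For two different values of $\lambda$ neither noise embeds into the other.
\end{example}

\begin{example} For constant drifts $c\geq0$ the noises $\mathcal{N}(c)$ are pairwise non-isomorphic. On the other hand, if $\psi$ is the Arratia flow, then $\psi_{s,t}(x-cs)+ct$ is distributed as the Arratia flow with drift $c$ and generates the same $\sigma$-fields $\F_{s,t}.$ So one family $\{\F_{s,t}\}$ admits a continuum of mutually non-conjugate groups of shifts.
\end{example}

\begin{corollary} If $|\alpha|$ is injective, then the only embedding of $\mathcal{N}(\alpha)$ into itself is the identity. In particular, this noise has no non-trivial automorphisms.
\end{corollary}

\begin{proof} By {\bf R3} we have $|\alpha(x)|=|\alpha(h(x))|$ a.e., so $h(x)=x$ a.e. Apply statement 2 of theorem \ref{thm2}.
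\end{proof}

One can take, for instance, $\alpha(x)=2+\arctan x.$

\begin{corollary} For $(u,v)\in(\R/2\pi\mathbb{Z})^2$ put $\alpha_{u,v}(x)=\sin(x+u)+\sin(\sqrt2x+v).$ There is no real-valued Borel function of $(u,v)$ that takes equal values at two points exactly when the corresponding noises $\mathcal{N}(\alpha_{u,v})$ are isomorphic.
\end{corollary}

\begin{proof} By corollary \ref{corB} the isomorphism class of $(u,v)$ is $\{\pm(u+c,v+\sqrt2c):c\in\R\},$ a set of zero area. A Borel function that is constant on these classes is invariant under an ergodic flow on the torus. Hence it is a.e. constant and cannot separate the classes.
\end{proof}

\section{Appendix. On embeddings of noises}

An embedding of a noise $\{\F'_{s,t}\}$ into a noise $\{\F_{s,t}\}$ is a measure preserving homomorphism of the generated measure algebras that maps each $\F'_{s,t}$ into $\F_{s,t}$ and intertwines the shifts. It is an isomorphism if it maps each $\F'_{s,t}$ onto $\F_{s,t}.$ We explain how this notion is related to definition \ref{driven}.

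The finite-dimensional distributions of an Arratia flow with drift $\beta$ are determined by $\beta$ \cite[Appendix]{R}. So if such a flow is driven by a noise, it defines an embedding of $\mathcal{N}(\beta)$ into that noise.

Conversely, an embedding of $\mathcal{N}(\beta)$ provides $\F_{s,t}$-measurable variables $\varphi_{s,t}(x)$ that have these finite-dimensional distributions and satisfy {\bf DF3}. We need a modification that satisfies {\bf DF1} and {\bf DF2}. Given $s<t,$ choose Borel functions $q_n:\R\to\mathbb{Q}$ such that independent solutions started from $x$ and $q_n(x)$ meet within time $t-s$ with probability at least $1-2^{-n}.$ Put
$$
\tilde\varphi_{s,t}(x)=\lim_{n\to\infty}\varphi_{s,t}(q_n(x))
$$
if a finite limit exists, and $\tilde\varphi_{s,t}(x)=x$ otherwise. By the Borel--Cantelli lemma $\tilde\varphi$ is a modification of $\varphi,$ and it satisfies {\bf DF1}. Further, for $r\leq s$ and $\xi=\varphi_{r,s}(x)$ one has
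$$
\PP\big(\varphi_{s,t}(q_n(\xi))\ne\varphi_{r,t}(x)\big)\leq2^{-n}.
$$
Indeed, this bound involves the joint law of only countably many variables, and for the flow of \cite{R} it follows from the Markov property of the two-point motion. So {\bf DF2} holds for $\tilde\varphi.$

The same argument shows that the flows constructed in \cite[\S 4.1]{R} generate noises and are driven by them.

\end{document}
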